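\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title[Aldous' inequality for hooks]{Aldous' inequality for hooks\\ and the full spectrum of the random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Aldous' conjecture, now a theorem, bounds the interchange process on a weighted graph from below by the second eigenvalue of the random walk. We prove exact inequalities that involve all the random-walk eigenvalues $\mu_1\le\dots\le\mu_n$. In the representation of shape $\lambda$, the smallest eigenvalue of the interchange process is at least $\sum_k(\lambda_k/\lambda_1)\mu_k$. Consequently, on every weighted graph, the hook with $d$ rows gives a lower bound for every shape with $\lambda_1\le n/d$. This is sharp for two columns. Together with interlacing, it yields a refinement of Aldous' inequality for all shapes, with equality for all hooks.

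We also prove a converse. Up to universal constants, the minimum over the shapes dominated by $\lambda$ is a weighted sum of the eigenvalues of a single particle in an optimal potential.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a graph on $\{1,\dots,n\}$ with edge weights $\alpha_{ij}\ge0$. In the {\em interchange process}, every vertex holds a card, and the cards at $i$ and $j$ trade places at rate $\alpha_{ij}$. A single card performs the {\em random walk} with Laplacian
\[
\cL=\sum_{i<j}\alpha_{ij}(e_i-e_j)(e_i-e_j)^\top ,
\]
whose eigenvalues we denote by $0=\mu_1\le\dots\le\mu_n$. The Laplacian of the interchange process is a direct sum of copies of the operators
\[
\cL^\lambda(\alpha)=\sum_{i<j}\alpha_{ij}V_{ij},\qquad V_{ij}=I-(ij),
\]
acting on the irreducible representations $S^\lambda$ of the symmetric group $\mathcal S_n$. We write $\mu_1^\lambda$ for the smallest eigenvalue of $\cL^\lambda(\alpha)$.

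Aldous conjectured that $\mu_1^\lambda\ge\mu_2$ for all $\lambda\ne(n)$. Dieker \cite{D} reduced this to what is now called the octopus inequality, and proved it for several families of graphs. Caputo, Liggett, and Richthammer \cite{CLR} found the same reduction independently and proved the octopus inequality in general.

Much less is known about the role of $\mu_3,\dots,\mu_n$. For the hook with $d$ rows, Bacher \cite{Ba} showed that
\begin{equation}\label{eq:hook}
\mu_1^{(n-d+1,1^{d-1})}=\mu_1+\dots+\mu_d .
\end{equation}
Alon and Kozma \cite{AK} asked for which pairs of shapes $\mu_1^\lambda\ge\mu_1^\sigma$ holds on every graph. In their main family of examples, the first row of $\sigma$ and the first column of $\lambda$ have length $n-O(\sqrt n)$. Recently, Alon \cite{A} proved that $\mu_1^\lambda\ge n^{-3}\mu_1^\sigma$ whenever $\lambda\trianglelefteq\sigma$ in the dominance order, and conjectured that $n^{-3}$ can be replaced by $2/3$. Using a method of Hermon, Kozma, and Salez \cite{HKS}, he also showed that $\mu_1^\lambda\ge c(n-\lambda_1)\mu_2$ if $\lambda_1\ge n/2$.

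\medskip
Write $\mu_k(A)$ for the $k$-th smallest eigenvalue of a symmetric matrix $A$, and set
\[
\Lambda_\lambda=\sup_D\ \sum_k\lambda_k\,\mu_k(\cL+D),
\]
where $D$ ranges over the real diagonal matrices of trace zero. Summation by parts shows that $\Lambda_\tau\ge\Lambda_\lambda$ if $\tau\trianglelefteq\lambda$. Our main result is the following.

\begin{theorem}\label{thm:exact}
For every weighted graph and every $\lambda\vdash n$,
\[
\mu_1^\lambda\ \ge\ \frac{\Lambda_\lambda}{\lambda_1}\ \ge\ \sum_k\frac{\lambda_k}{\lambda_1}\,\mu_k .
\]
\end{theorem}

\begin{corollary}\label{cor:hook}
If $\lambda_1\le n/d$, then $\mu_1^\lambda\ge\mu_1^{(n-d+1,1^{d-1})}$ on every weighted graph.
\end{corollary}

The case $d=2$ is Aldous' inequality for $\lambda_1\le n/2$, which we obtain without the octopus inequality. For $n=2d$ and $\lambda=(2^d)$, equality holds on the complete bipartite graph $K_{d,d}$.

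Theorem~\ref{thm:exact} is weak if the first row is much longer than the second. In that case we combine it with the vertex elimination of \cite{CLR,D}.

\begin{theorem}\label{thm:tableau}
Let $\lambda\ne(n)$. Delete the entries $n,n-1,\dots$ from a uniformly random standard Young tableau of shape $\lambda$, stopping as soon as the current shape $\nu$ is a hook or satisfies $\nu_1=\nu_2$ (possibly $\nu=\lambda$). Then, for every weighted graph,
\[
\mu_1^\lambda\ \ge\ \mu_2+\sum_{k\ge3}\E\Big[\frac{\nu_k}{\nu_2}\Big]\mu_k .
\]
\end{theorem}

This contains Aldous' inequality, adds positive terms to it for every shape with at least three rows on a connected graph, and is an equality for every hook. The last theorem shows that $\Lambda_\lambda$ has the right order of magnitude.

\begin{theorem}\label{thm:two}
For every weighted graph and every $\lambda\vdash n$,
\[
\frac{\Lambda_\lambda}{\min(\lambda_1,10^4)}\ \le\ \min_{\tau\trianglelefteq\lambda}\mu_1^\tau\ \le\ 2\Lambda_\lambda .
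\]
\end{theorem}

For $\lambda=(n-1,1)$, the middle term is the spectral gap of the interchange process. Thus one particle determines, up to universal constants, the corresponding gap at every level of the dominance order. On Cayley graphs of abelian groups we show that the minimum over $\tau$ can be omitted, which gives Alon's conjectured comparison there with a smaller universal constant. We do not prove that comparison for general graphs.

The lower bounds come from a maximum principle. We realize an eigenvector as a multilinear form, and evaluate the eigenvalue equation at unit vectors where this form is largest. The symmetries of the form fix the spectrum of the Gram matrix of these vectors, as in Kempf and Ness \cite{KN}. They also force a strict second-order inequality, and this is the source of the factor $1/\lambda_1$. The use of a supremum norm is similar in spirit to the analysis of exchange models in \cite{CQS}. For the upper bound we use Gutzwiller's projection \cite{Gu} of a free ground state, and we control it with stable polynomials.

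Throughout, $A\le B$ means that $B-A$ is positive semidefinite, $\langle a,b\rangle=a^*b$, and $\iota=\sqrt{-1}$. Section~\ref{sec:forms} sets up the multilinear model. Sections~\ref{sec:exact} and~\ref{sec:tableau} prove Theorems~\ref{thm:exact} and~\ref{thm:tableau}, and Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two halves of Theorem~\ref{thm:two}. Section~\ref{sec:cayley} treats abelian Cayley graphs. We end with a discussion and an appendix on stable polynomials.

\section{A multilinear view on the representations}\label{sec:forms}
Let $\lambda$ have $\ell$ rows and column lengths $\lambda'_c$. For a filling $t$ of its diagram with $1,\dots,n$, and for $\psi_1,\dots,\psi_n\in\C^\ell$, set
\[
f_t(\psi_1,\dots,\psi_n)=\prod_c\det\big(\psi_{t(a,c)}(b)\big)_{1\le a,b\le\lambda'_c}.
\]
These multilinear forms are the polytabloids. Their span, on which $\mathcal S_n$ acts by permuting the arguments, is $S^\lambda$ \cite{F}. Applying a lower triangular matrix $g$ to all arguments multiplies $f_t$ by $\prod_ag_{aa}^{\lambda_a}$. After differentiating, we find for $f\in S^\lambda$ and lower triangular $X$ that
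\begin{equation}\label{eq:sym}
\sum_{i=1}^nf(\psi_1,\dots,X\psi_i,\dots,\psi_n)=\Big(\sum_a\lambda_aX_{aa}\Big)f(\psi).
\end{equation}

A {\em peak} of $f\ne0$ is an $n$-tuple $\psi$ of unit vectors that maximizes $|f|$. When working at a peak we rescale $f$ so that $f(\psi)=1$, and we put
\[
s_{ij}=1-|\langle\psi_i,\psi_j\rangle|^2 .
\]
As a function of its $i$-th argument, $f$ is then a linear functional of norm one with value one at $\psi_i$. Therefore
\begin{equation}\label{eq:first}
f(\psi_1,\dots,\psi_{i-1},\phi,\psi_{i+1},\dots,\psi_n)=\langle\psi_i,\phi\rangle .
\end{equation}

\begin{lemma}\label{lem:frame}
If $\psi$ is a peak of $f\in S^\lambda$, then $\sum_i\psi_i\psi_i^*=\operatorname{diag}(\lambda_1,\dots,\lambda_\ell)$ and
\[
2\sum_{i<j}\alpha_{ij}s_{ij}\ge\Lambda_\lambda .
\]
\end{lemma}
\begin{proof}
Let $S=\sum_i\psi_i\psi_i^*$. By \eqref{eq:sym} and \eqref{eq:first}, $\tr(XS)=\sum_a\lambda_aX_{aa}$ for all lower triangular $X$. Since $S$ is Hermitian, the first claim follows. In particular, the nonzero eigenvalues of the Gram matrix $(\langle\psi_i,\psi_j\rangle)$ are the $\lambda_a$.

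The spectrum of the entrywise product of a Hermitian matrix $A$ with a positive semidefinite matrix of unit diagonal is majorized by the spectrum of $A$ \cite{BS}. Hence the eigenvalues $\gamma_1\ge\dots\ge\gamma_n$ of $\Gamma=(|\langle\psi_i,\psi_j\rangle|^2)$ are majorized by $\lambda$. As $\Gamma$ has unit diagonal, every diagonal $D$ of trace zero satisfies
\[
2\sum_{i<j}\alpha_{ij}s_{ij}=\tr\big((\cL+D)\Gamma\big)\ge\sum_k\gamma_k\,\mu_k(\cL+D)\ge\sum_k\lambda_k\,\mu_k(\cL+D).
\]
The first inequality is von Neumann's trace inequality, and the second is summation by parts.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
The theorem rests on an inequality for a single transposition.

\begin{proposition}\label{prop:swap}
If $\psi$ is a peak of $f\in S^\lambda$, then $\re\,(V_{ij}f)(\psi)\ge2s_{ij}/\lambda_1$ for all $i\ne j$.
\end{proposition}
\begin{proof}
Write $f_{kl}(\phi,\phi')$ for the value of $f$ when $\psi_k$ is replaced by $\phi$ and $\psi_l$ by $\phi'$. On the space of tuples $\eta=(\eta_1,\dots,\eta_n)$ with $\eta_k\perp\psi_k$, define the symmetric real bilinear form
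\[
Q(\xi,\eta)=\re\sum_k\langle\xi_k,\eta_k\rangle-\re\sum_{k\ne l}f_{kl}(\xi_k,\eta_l).
\]
We have $\re f(\psi+\epsilon\eta)\le\prod_k(1+\epsilon^2|\eta_k|^2)^{1/2}$ for real $\epsilon$. The left-hand side has no linear term by \eqref{eq:first}, and comparing quadratic terms shows that $Q(\eta,\eta)\ge0$.

Let $Y$ be a Hermitian $\ell\times\ell$ matrix, and write $Y=X+X^*$ with $X$ lower triangular and $X_{aa}=Y_{aa}/2$. Put $\xi_k=X\psi_k-\langle\psi_k,X\psi_k\rangle\psi_k$. We differentiate \eqref{eq:sym} at $\psi$ in the direction $\eta$. In view of \eqref{eq:first}, the result is
\[
\sum_k\langle\psi_k,X\eta_k\rangle+\sum_{k\ne l}f_{kl}(\xi_k,\eta_l)=0 .
\]
Consequently, for every $\eta$,
\begin{equation}\label{eq:Q}
Q(\xi,\eta)=\re\sum_k\langle Y\psi_k,\eta_k\rangle=\re\tr\Big(Y\sum_k\eta_k\psi_k^*\Big).
\end{equation}
Taking $\eta=\xi$ and using Lemma~\ref{lem:frame}, we obtain
\begin{equation}\label{eq:Qxi}
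Q(\xi,\xi)=\sum_{a>b}\lambda_b|Y_{ab}|^2+\frac12\sum_a\lambda_aY_{aa}^2-\frac12\sum_k\langle\psi_k,Y\psi_k\rangle^2\le\frac{\lambda_1}2\tr Y^2 .
\end{equation}

The ratio $(V_{ij}f)(\psi)/f(\psi)$ does not depend on the phases of the $\psi_k$, so we may assume that $c=\langle\psi_i,\psi_j\rangle\ge0$. Choose
\[
\eta_i=\iota(\psi_j-c\psi_i),\qquad\eta_j=-\iota(\psi_i-c\psi_j),\qquad Y=\iota(\psi_j\psi_i^*-\psi_i\psi_j^*),
\]
and $\eta_k=0$ for $k\ne i,j$. By \eqref{eq:first}, $f_{ij}(\psi_j,\psi_i)=c^2+f_{ij}(\eta_i,\eta_j)$. Since $|\eta_i|^2=|\eta_j|^2=1-c^2$, this gives
\[
Q(\eta,\eta)=2\re\,(V_{ij}f)(\psi).
\]
The Hermitian part of $\sum_k\eta_k\psi_k^*$ is $Y$, so \eqref{eq:Q} gives $Q(\xi,\eta)=\tr Y^2=2s_{ij}$. The Cauchy--Schwarz inequality for $Q$ and \eqref{eq:Qxi} now yield $4s_{ij}^2\le\lambda_1s_{ij}\,Q(\eta,\eta)$. Together with $Q(\eta,\eta)\ge0$, this is the claim.
\end{proof}

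\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $f\ne0$ satisfy $\cL^\lambda(\alpha)f=\mu_1^\lambda f$, and evaluate this equation at a peak. By Proposition~\ref{prop:swap} and Lemma~\ref{lem:frame},
\[
\mu_1^\lambda=\sum_{i<j}\alpha_{ij}\re\,(V_{ij}f)(\psi)\ge\frac2{\lambda_1}\sum_{i<j}\alpha_{ij}s_{ij}\ge\frac{\Lambda_\lambda}{\lambda_1}.
\]
The second inequality of the theorem is the choice $D=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hook}]
The numbers $\lambda_k/\lambda_1$ lie in $[0,1]$ and have sum at least $d$. The $\mu_k$ are nonnegative and nondecreasing, so $\sum_k(\lambda_k/\lambda_1)\mu_k\ge\mu_1+\dots+\mu_d$. Now apply \eqref{eq:hook}.
\end{proof}

Two examples show in what sense these results are sharp. Let $G=K_{d,d}$ and $\lambda=(2^d)$, so that $\mu_1+\dots+\mu_d=d(d-1)$. The complete graph $K_{2d}$ acts on $S^\lambda$ as $\binom{2d}2$ minus the sum of the contents of $\lambda$, which is $3d(d-1)$. If the columns of $t$ are the two sides of $G$, then the clique on either side multiplies $f_t$ by $d(d-1)$. Thus $f_t$ is an eigenvector for $G$ with eigenvalue $d(d-1)$, and equality holds in Theorem~\ref{thm:exact} and Corollary~\ref{cor:hook}.

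Next let $n=dm$ with $m\ge2$, and let $G$ consist of $d$ disjoint copies of $K_m$. Then $\mu_1^{(m^d)}=0$ by Young's rule, while $\mu_{d+1}>0$. So the hook in Corollary~\ref{cor:hook} cannot be given another row.

\section{Interlacing and the proof of Theorem~\ref{thm:tableau}}\label{sec:tableau}
For a vertex $i$, define weights on the other $n-1$ vertices by
\[
\alpha^{(i)}_{jk}=\alpha_{jk}+\frac{\alpha_{ij}\alpha_{ik}}{\sum_l\alpha_{il}},
\]
where the fraction is omitted if $i$ is isolated. We use two known facts. The octopus inequality \cite[Thm.~2.3]{CLR} states that $\cL^\lambda(\alpha)\ge\cL^\lambda(\alpha^{(i)})$. The interlacing result \cite[Prop.~1]{D} implies that the $k$-th random-walk eigenvalue of the graph $\alpha^{(i)}$ on $n-1$ vertices is at least $\mu_k$, for every $k\le n-1$.

Let $\theta_k(\lambda)=\E[\nu_k/\nu_2]$. This is well defined, since deleting a box from a shape other than a hook never leaves a single row. As $\mu_1=0$ and $\theta_2=1$, we have to show that $\mu_1^\lambda\ge\sum_k\theta_k(\lambda)\mu_k$. We use induction on $n$. If $\lambda$ is a hook, the claim is \eqref{eq:hook}. If $\lambda_1=\lambda_2$, it is Theorem~\ref{thm:exact}.

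Otherwise, let $\kappa$ range over the shapes obtained from $\lambda$ by deleting a box. Counting tableaux gives
\[
\theta_k(\lambda)=\sum_\kappa\frac{\dim S^\kappa}{\dim S^\lambda}\,\theta_k(\kappa).
\]
By the branching rule, the restriction of $S^\lambda$ to the stabilizer of $i$ is $\bigoplus_\kappa S^\kappa$. Let $\Pi_{i,\kappa}$ be the corresponding orthogonal projections, and let $v$ be a unit eigenvector for $\mu_1^\lambda$. The two facts above and the induction hypothesis imply that
\[
\mu_1^\lambda\ge\langle v,\cL^\lambda(\alpha^{(i)})v\rangle\ge\sum_\kappa\langle v,\Pi_{i,\kappa}v\rangle\sum_k\theta_k(\kappa)\mu_k .
\]
The operator $\frac1n\sum_i\Pi_{i,\kappa}$ commutes with $\mathcal S_n$, so it equals the scalar $\dim S^\kappa/\dim S^\lambda$. Averaging the last display over $i$ completes the proof. \qed

\section{Proof of the lower bound in Theorem~\ref{thm:two}}\label{sec:lower}
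If $\tau\trianglelefteq\lambda$, then $\tau_1\le\lambda_1$ and $\Lambda_\tau\ge\Lambda_\lambda$. Given Theorem~\ref{thm:exact}, it therefore suffices to prove that $\mu_1^\lambda\ge10^{-4}\Lambda_\lambda$ for every $\lambda$. To get a gain that does not depend on $\lambda_1$, we replace transpositions by shuffles of three cards.

We need an identity that goes with Banach's theorem on symmetric forms \cite{Ban}. If $\psi_1,\psi_2$ are unit vectors with real inner product, then
$\zeta_\pm=\frac12(\psi_1+\psi_2)\pm\frac\iota2(\psi_1-\psi_2)$
are unit vectors, and for every symmetric bilinear form $B$,
\begin{equation}\label{eq:zeta}
2B(\psi_1,\psi_2)=\sum_\pm B(\zeta_\pm,\zeta_\pm),\qquad\psi_1\psi_1^*+\psi_2\psi_2^*=\sum_\pm\zeta_\pm\zeta_\pm^* .
\end{equation}
A symmetric complex trilinear form attains its norm only at collinear vectors \cite{HKW}. The next lemma quantifies this.

\begin{lemma}\label{lem:triple}
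If $F$ is a symmetric trilinear form on $\C^\ell$ with $|F|\le1$ on unit vectors, then $|F(\psi_1,\psi_2,\psi_3)|\le1-(s_{13}+s_{23})/68$ for all unit vectors $\psi_1,\psi_2,\psi_3$.
\end{lemma}
\begin{proof}
We may assume $\ell\ge2$. Let $\zeta,\delta$ be orthonormal, and let $a_k$ be the value of $F$ at $3-k$ copies of $\zeta$ and $k$ copies of $\delta$. Put $\Delta=1-|a_0|^2-|a_1|^2$ and $\Delta'=1-|a_1|^2-|a_2|^2$. The matrix $M$ with rows $(a_0,a_1)$ and $(a_1,a_2)$ is a contraction. Hence $\Delta,\Delta'\ge0$ and $|\bar a_0a_1+\bar a_1a_2|^2\le\Delta\Delta'$. Since $|\Delta'-\Delta|\le2\big||a_0|-|a_2|\big|$, we get
\[
|a_1|^2(\Delta'-\Delta)^2\le4\Delta\Delta'.
\]
The functional $F(\zeta+z\delta,\zeta+z\delta,\cdot)$ has norm at most $1+|z|^2$, so
\[
|a_0+2a_1z+a_2z^2|^2+|a_1+2a_2z+a_3z^2|^2\le(1+|z|^2)^2 .
\]
Averaging over $|z|=1/2$ gives $\Delta+\Delta'\ge7/16$. If $\Delta\le1/16$, then $\Delta'\ge3/8\ge6\Delta$, so $(\Delta'-\Delta)^2\ge\Delta'/4$ and $|a_1|^2\le16\Delta$. The last inequality is trivial if $\Delta>1/16$. In both cases $|a_0|^2+\frac{17}{16}|a_1|^2\le1$.

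Choose $\delta$ so that $\psi_3$ lies in the span of $\zeta$ and $\delta$, and let $s=1-|\langle\zeta,\psi_3\rangle|^2$. By Cauchy--Schwarz, $|F(\zeta,\zeta,\psi_3)|\le(1-s/17)^{1/2}\le1-s/34$. We adjust the phase of $\psi_2$, apply this to $\zeta_\pm$, and use \eqref{eq:zeta}.
\end{proof}

An edge that carries most of the weight at both of its endpoints cannot be spread over triples, so we treat such edges first. Let $d_i=\sum_j\alpha_{ij}$, and let $\cM$ be the set of edges with $\alpha_{ij}>\frac12\max(d_i,d_j)$. It is a matching. Let $\beta$ be the average of the weights $\alpha$ under the abelian group $H$ generated by the transpositions in $\cM$. We claim that
\begin{equation}\label{eq:beta}
\beta_{ij}\ge\alpha_{ij}/4,\qquad\cL^\lambda(\beta)\le4\cL^\lambda(\alpha).
\end{equation}
The first inequality holds because at least a quarter of $H$ fixes any given edge.

For the second, fix $v\in S^\lambda$. Then $r(i,j)=\|v-(ij)v\|$ is a pseudometric, as one checks in the three irreducible representations of $\mathcal S_3$, and $r(i,j)^2=2\langle v,V_{ij}v\rangle$. Let $r_i$ be the distance from $i$ to its partner in $\cM$, with $r_i=0$ if there is none. For $ij\notin\cM$, the average of $r(hi,hj)^2$ over $h\in H$ is at most $3r(i,j)^2+\frac32(r_i^2+r_j^2)$. At a matched vertex, the edges outside $\cM$ have less total weight than the edge in $\cM$. Summing over all edges gives \eqref{eq:beta}.

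Let $b_i=\sum_j\beta_{ij}$; below we omit terms with $b_i=0$. An edge of $\cM$ satisfies $\beta_{ij}>\frac12\max(b_i,b_j)$. No other edge does: either it meets an edge of $\cM$, or its weight and the degrees of its endpoints are the same as for $\alpha$. Therefore
\[
w_{ij}=\beta_{ij}\Big(2-\frac{\beta_{ij}}{b_i}-\frac{\beta_{ij}}{b_j}\Big)
\]
lies in $[0,\beta_{ij}]$ for $ij\in\cM$, and in $[\beta_{ij}/2,2\beta_{ij}]$ for $ij\notin\cM$.

Let $P_{ijk}$ be the average of the six permutations of $\{i,j,k\}$, and consider
\[
K=\sum_i\ \sum_{j<k,\ j,k\ne i}\frac{\beta_{ij}\beta_{ik}}{b_i}(I-P_{ijk})+\sum_{ij\in\cM}\beta_{ij}V_{ij}
\]
on $S^\lambda$. In the nontrivial irreducible representations of $\mathcal S_3$, the eigenvalues of $V_{ij}+V_{ik}$ are $1$, $3$ and $4$, so $I-P_{ijk}\le V_{ij}+V_{ik}$. It follows that
\[
K\le\cL^\lambda(w)+\sum_{ij\in\cM}\beta_{ij}V_{ij}\le2\cL^\lambda(\beta)\le8\cL^\lambda(\alpha).
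\]

Since $K$ commutes with $H$, its smallest eigenvalue has an eigenvector $f$ with $(ij)f=\pm f$ for each $ij\in\cM$. If the sign is $+$, then by \eqref{eq:zeta} a peak remains a peak when $\psi_i$ and $\psi_j$ are both replaced by $\zeta_+$. So there is a peak with $s_{ij}=0$ for all these edges. If the sign is $-$, then $(V_{ij}f)(\psi)=2\ge s_{ij}$. At this peak we apply Lemma~\ref{lem:triple} to $P_{ijk}f$ as a function of the arguments $j,k,i$. This yields
\[
8\mu_1^\lambda\ge(Kf)(\psi)\ge\frac1{68}\sum_{i<j}w_{ij}s_{ij}+\sum_{ij\in\cM}\beta_{ij}s_{ij}\ge\frac1{544}\sum_{i<j}\alpha_{ij}s_{ij}.
\]
Lemma~\ref{lem:frame} now gives $\mu_1^\lambda\ge\Lambda_\lambda/8704$. \qed

\section{Proof of the upper bound in Theorem~\ref{thm:two}}\label{sec:upper}
We work in the $GL_n$-module
\[
\cF=\bigotimes_c{\textstyle\bigwedge^{\lambda'_c}}\C^n\ \subset\ (\C^n)^{\otimes n}.
\]
For an $n\times n$ matrix $A$, let $\widehat A$ be the sum of its actions on the $n$ tensor factors, and put $E_{ij}=\widehat{e_ie_j^\top}$. The smallest eigenvalue of $\widehat\cL+\widehat D$ on $\cF$ is
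\[
\mathcal E(D)=\sum_c\sum_{k\le\lambda'_c}\mu_k(\cL+D)=\sum_k\lambda_k\,\mu_k(\cL+D).
\]
Let $P_m$ be the projection on the weight space in which each $e_i$ occurs $m_i$ times, and let $\one=(1,\dots,1)$. The irreducible summands of $\cF$ have highest weights $\tau\trianglelefteq\lambda$. Under the permutation matrices, the weight-$\one$ space of such a summand is $S^\tau$ \cite[Ch.~8]{F}. On $P_\one\cF$ we have $E_{ij}E_{ji}=I+(ij)$ for $i\ne j$.

A {\em state} is a positive semidefinite operator $\rho$ on $\cF$ of trace one. Its polynomial is $p(z)=\sum_mp_mz^m$, where $p_m=\tr(P_m\rho)$. For any homogeneous polynomial $p$ of degree $n$ with $p_\one>0$, we set
\[
g_{ij}=\frac{\partial^{\one-e_i+e_j}p}{p_\one},\qquad t_i=\sum_jg_{ij}.
\]
Thus $g_{ii}=1$ and $g_{ij}=2p_{\one-e_i+e_j}/p_\one$ for $i\ne j$. We call $p$ {\em level} if $t_1=\dots=t_n$.

\begin{lemma}\label{lem:energy}
Let $D$ be diagonal with trace zero, and let $\rho$ be a state supported on the lowest eigenspace of $\widehat\cL+\widehat D$. Suppose that $p_\one>0$ and that $g_{ij}+g_{ji}\le2$ for all $i\ne j$. Then
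\[
\sum_{i<j}\alpha_{ij}\,\frac{\tr(V_{ij}P_\one\rho P_\one)}{p_\one}\le2\mathcal E(D).
\]
\end{lemma}
\begin{proof}
Let $x_{ij}=\tr(V_{ij}P_\one\rho P_\one)/p_\one\in[0,2]$. With $m=\one-e_i+e_j$ we have $P_\one E_{ij}=P_\one E_{ij}P_m$, so by Cauchy--Schwarz
\[
|\tr(P_\one E_{ij}\rho)|^2\le\tr(P_\one E_{ij}E_{ji}P_\one\rho)\,p_m=p_\one^2(1-x_{ij}/2)\,g_{ij}.
\]
The hypothesis gives $\sqrt{g_{ij}}+\sqrt{g_{ji}}\le2$. Moreover $P_\one\widehat D=0$ and $\widehat\cL=\sum_{i<j}\alpha_{ij}(E_{ii}+E_{jj}-E_{ij}-E_{ji})$. Hence
\[
\mathcal E(D)=\frac{\tr\big(P_\one(\widehat\cL+\widehat D)\rho\big)}{p_\one}\ge\sum_{i<j}\alpha_{ij}\Big(2-2\sqrt{1-x_{ij}/2}\Big)\ge\frac12\sum_{i<j}\alpha_{ij}x_{ij}.\qedhere
\]
\end{proof}

The next lemma reduces the hypotheses on the pairs $i,j$ to $n-1$ equations, which matches the number of free parameters in $D$. The properties (S1)--(S4) are listed in the appendix.

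\begin{lemma}\label{lem:level}
If a level polynomial $p$ is stable and has nonnegative coefficients, then $g_{ij}+g_{ji}\le2$ for all $i\ne j$, and $p_\one\ge(2n)^{-n}p(\one)$.
\end{lemma}
\begin{proof}
Let $B$ be the Hessian of the quadratic form $\partial^{\one-e_i-e_j}p/p_\one$. By (S1) and (S2), it has at most one positive eigenvalue. We have $B(\one,\one)>0$ and $B(e_i-e_j,\one)=t_j-t_i=0$. Therefore
\[
g_{ij}+g_{ji}-2=B(e_i-e_j,e_i-e_j)\le0 .
\]
In particular $t_i\le2n$.

For $A\subset\{1,\dots,n\}$, let $u(A)$ be the value of $(\prod_{i\in A}\partial_i)p$ at $\one$; it is at least $p_\one$. By (S3), the ratio $u(A\cup\{i\})/u(A)$ does not increase as the set $A\not\ni i$ grows. For the largest such $A$ it equals $1/t_i$. Adding the vertices one at a time, we find that $p_\one\ge p(\one)\prod_it_i^{-1}$.
\end{proof}

\begin{lemma}\label{lem:exist}
There exist $D$ and $\rho$ that satisfy the hypotheses of Lemma~\ref{lem:energy}.
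\end{lemma}
\begin{proof}
If $\lambda=(1^n)$, then $\cF$ is one-dimensional and $p=z_1\cdots z_n$, so there is nothing to prove. Otherwise there are at least two columns, and all $\one-e_i+e_j$ are weights of $\cF$. We identify $D$ with a vector in $\one^\perp\subset\R^n$.

For $T\ge1$, let $\rho_{T,D}$ be the state proportional to $\exp(-T(\widehat\cL+\widehat D))$. With $W=\exp(-T(\cL+D))$, its polynomial $p^{T,D}$ is proportional to
\[
\prod_c\ \sum_{|A|=\lambda'_c}\det(W_{A\times A})\prod_{i\in A}z_i .
\]
Its coefficients are positive at all weights of $\cF$. It is stable by (S1), because each factor is a positive multiple of the coefficient of a power of $z_0$ in $\det(z_0W^{-1}+\operatorname{diag}z)$. By the Gibbs variational principle,
\begin{equation}\label{eq:gibbs}
\tr\big((\widehat\cL+\widehat D)\rho_{T,D}\big)\le\mathcal E(D)+T^{-1}\log\dim\cF .
\end{equation}

We first examine large $D$. Let $m$ be a random weight whose law is given by the coefficients of $p^{T,D}$, and let $-M$ be the smallest eigenvalue of $\widehat D$ on $\cF$. Then $M\ge\max_iD_i-\min_iD_i\ge|D|/\sqrt n$. By \eqref{eq:gibbs}, the nonnegative variable $\langle D,m\rangle+M$ has mean at most $\|\widehat\cL\|+\log\dim\cF$. It equals $M$ when $m=\one$. Hence there is an $R>0$, independent of $T$, such that
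\begin{equation}\label{eq:R}
\E\langle D,m\rangle\le0\quad\text{and}\quad p^{T,D}_\one<(2n)^{-n}\qquad\text{whenever }|D|=R .
\end{equation}

Now fix $T$. For $x\in\one^\perp$, let $D$ be the point nearest to $x$ in the ball of radius $R$. Put $y=x-D$ and
\[
q^x(z)=p^{T,D}(e^{-y_1}z_1,\dots,e^{-y_n}z_n).
\]
Then $t_i(q^x)=\sum_jg_{ij}(p^{T,D})e^{y_i-y_j}$. By compactness, the $g_{ij}(p^{T,D})$ lie between two positive constants. Thus $\log t_i(q^x)=y_i+\log\sum_je^{-y_j}+O(1)$, and $\sum_ix_i\log t_i(q^x)>0$ when $|x|$ is large. By Brouwer's theorem, the projection of $(\log t_i(q^x))_i$ on $\one^\perp$ vanishes at some $x$. For this $x$ the polynomial $q^x$ is level.

Suppose that $|x|\ge R$. Then $y$ is a nonnegative multiple of $D$, so \eqref{eq:R} and Jensen's inequality give $q^x(\one)=\E e^{-\langle y,m\rangle}\ge1$. But $q^x_\one=p^{T,D}_\one<(2n)^{-n}$, which contradicts Lemma~\ref{lem:level}. We conclude that for each $T$ there is a $D_T$ with $|D_T|<R$ such that $p^{T,D_T}$ is level.

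Finally, let $(D,\rho)$ be a limit point of $(D_T,\rho_{T,D_T})$ as $T\to\infty$. By \eqref{eq:gibbs}, $\rho$ is supported on the lowest eigenspace of $\widehat\cL+\widehat D$. The inequalities $p_\one\ge(2n)^{-n}$ and $g_{ij}+g_{ji}\le2$ of Lemma~\ref{lem:level} pass to the limit.
\end{proof}

For these $D$ and $\rho$, the state $P_\one\rho P_\one/p_\one$ lives on a direct sum of representations $S^\tau$ with $\tau\trianglelefteq\lambda$. Lemma~\ref{lem:energy} therefore gives $\min_{\tau\trianglelefteq\lambda}\mu_1^\tau\le2\mathcal E(D)\le2\Lambda_\lambda$. \qed

\section{Cayley graphs of abelian groups}\label{sec:cayley}
Suppose that the vertices form an abelian group and that $\alpha_{ij}$ depends only on $i-j$. This class includes cycles, tori and hypercubes. Here neither the potential nor the minimum over shapes is needed.

\begin{proposition}\label{prop:cayley}
For such a graph and every $\lambda\vdash n$,
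\[
\frac1{\min(\lambda_1,10^4)}\sum_k\lambda_k\mu_k\le\mu_1^\lambda\le2\sum_k\lambda_k\mu_k .
\]
In particular, $\mu_1^\sigma\le2\min(\lambda_1,10^4)\,\mu_1^\lambda$ whenever $\lambda\trianglelefteq\sigma$.
\end{proposition}
\begin{proof}
Only the upper bound on $\mu_1^\lambda$ requires proof. Let $\chi_1,\dots,\chi_n$ be the normalized characters, ordered so that $\cL\chi_k=\mu_k\chi_k$. The vector
\[
\Omega=\bigotimes_c\chi_1\wedge\dots\wedge\chi_{\lambda'_c}
\]
lies in the lowest eigenspace of $\widehat\cL$. It is a $GL_n$-translate of the highest weight vector of $\cF$, so $P_\one\Omega$ lies in a copy of $S^\lambda$.

Let $\rho$ be the projection on $\Omega$. Its polynomial is $\prod_c\det(U_c^*\operatorname{diag}(z)U_c)$, where $U_c$ has columns $\chi_1,\dots,\chi_{\lambda'_c}$, and this is stable by (S1). A translation multiplies $\Omega$ by a phase, so $p$ is invariant under a transitive group. Hence $\partial_ip(\one)=1$ for all $i$, and $p_\one>0$ by (S4). The same invariance shows that $p$ is level. Lemmas~\ref{lem:level} and~\ref{lem:energy} with $D=0$ finish the proof.
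\end{proof}

\section{Discussion}
\subsection*{The top of the spectrum}
Tensoring with the sign representation turns $\cL^\lambda$ into $(\tr\cL)I-\cL^\lambda$. If $n=dm$, Corollary~\ref{cor:hook} therefore shows that all eigenvalues of the interchange Laplacian with $m$ colors of cards are at most $\mu_{d+1}+\dots+\mu_n$. For $m=2$ this bounds the exclusion process by the upper half of the random-walk spectrum, with equality at half filling on $K_{d,d}$.

\subsection*{The second row}
It is natural to ask whether $\mu_1^\lambda\ge\sum_k(\lambda_k/\lambda_2)\mu_k$ for all $\lambda\ne(n)$. This holds if $\lambda_2=1$ by \eqref{eq:hook}, if $\lambda_3=0$ by \cite{CLR}, if $\lambda_2=\lambda_1$ by Theorem~\ref{thm:exact}, and if $\lambda_2\ge10^4$ by Theorem~\ref{thm:two}. We have not settled the remaining cases.

\subsection*{Individual shapes}
By Theorem~\ref{thm:two}, Alon's conjecture with some universal constant in place of $2/3$ is equivalent to the bound $\mu_1^\lambda\le C\Lambda_\lambda$. Our argument gives this with $C=2$ if the matrix $\cL+D$ from Lemma~\ref{lem:exist} has simple spectrum, since its lowest eigenvector in $\cF$ is then a translate of the highest weight vector. If there are multiple eigenvalues, the state $\rho$ may involve shapes strictly below $\lambda$, and we do not know how to exclude them in general.

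\appendix
\section{Background on stable polynomials}
A real polynomial is {\em stable} if it does not vanish when all variables have positive imaginary part. We use the following facts.
\begin{itemize}
\item[(S1)] If the $A_i$ are positive semidefinite, then $\det(\sum_iz_iA_i)$ is stable or zero. The class of polynomials that are stable or zero is closed under products, partial derivatives, positive rescaling of variables, and setting a variable to zero \cite{W}.
\item[(S2)] The Hessian of a stable quadratic form with nonnegative coefficients has exactly one positive eigenvalue \cite{COSW}.
\item[(S3)] If $q$ is stable and has nonnegative coefficients, then $q\,\partial_i\partial_jq\le\partial_iq\,\partial_jq$ on the positive orthant. This is the monotonicity of barrier functions in \cite[Sec.~5]{MSS}.
\item[(S4)] Let $q$ be stable and homogeneous of degree $n$ in $n$ variables, with nonnegative coefficients and $\partial_iq(\one)=1$ for all $i$. Then $q_\one\ge n!/n^n$ \cite{Gur}.
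\end{itemize}

\end{document}
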